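\documentclass{article}

\title{The optimal modulus in Magyar's distance theorem via a local--global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dens}{\overline{\delta}}
\newcommand{\Sing}{\mathfrak{S}}

\begin{document}

\maketitle

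\begin{abstract}
Magyar proved that for $d\ge5$ and $\epsilon>0$ there is an integer $q$ such that every subset of $\Z^d$ of upper density greater than $\epsilon$ determines all large multiples of $q^2$ as squared distances. Let $Q_d(\epsilon)$ be the least such $q$. We give an exact formula for $Q_d(\epsilon)$ as a product of local factors. We deduce that
\[
\log Q_d(\epsilon)\asymp_d\epsilon^{-2/(d-1)}
\]
for every odd $d\ge5$, with upper and lower constants that differ by a factor of $2^{2/(d-1)}$. In even dimensions we obtain new bounds, but they do not match. We also show that each individual set of density $\delta$ admits a modulus polynomial in $1/\delta$, with an exponent that is asymptotically optimal as $d\to\infty$. The proofs combine square root cancellation in local sums, Zhang's theorem on products of vertex-transitive graphs, and an energy increment.
\end{abstract}
\tableofcontents

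\section{Introduction}

For $A\subseteq\Z^d$, put
\[
\Delta(A):=\{|x-y|^2:\ x,y\in A\},\qquad
\dens(A):=\lim_{N\to\infty}\ \sup_{t\in\Z^d}\frac{|A\cap(t+[N]^d)|}{N^d}.
\]
We call $\Delta(A)$ the set of \emph{squared distances} of $A$, and $\dens(A)$ its \emph{upper Banach density}. Furstenberg, Katznelson and Weiss \cite{FKW} showed that a measurable subset of the plane with positive upper density determines all large distances. Other proofs were given by Falconer and Marstrand \cite{FM} and by Bourgain \cite{Bou}. In the lattice there are congruence obstructions, since $\Delta(m\Z^d)\subseteq m^2\Z$. We therefore call $q\in\N$ \emph{$\epsilon$-admissible} if
\[
\dens(A)>\epsilon\quad\Longrightarrow\quad q^2n\in\Delta(A)\ \text{ for all sufficiently large }n\in\N,
\]
where the threshold for $n$ may depend on $A$. Magyar \cite{Mag08} proved that for $d\ge5$ an $\epsilon$-admissible integer exists for every $\epsilon>0$. Write $Q_d(\epsilon)$ for the least one. The lattices $m\Z^d$ and Magyar's proof give bounds of the shape
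\begin{equation}\label{old}
\epsilon^{-1/d}\ll_d\log Q_d(\epsilon)\ll_d\epsilon^{-C/(d-4)}
\end{equation}
with $C$ an absolute constant. Lyall and Magyar \cite{LM} later gave a second proof, which covers pinned distances and trees, and Bulinski \cite{Bul} gave an ergodic treatment. More recently, Giannitsi and Palsson \cite{GP} studied random subsets of $\Z^d$, and Palsson and Wang \cite{PW} studied sets of density zero. To our knowledge, the order of growth of $\log Q_d(\epsilon)$ has not been determined in any dimension $d\geq5$.

Our first result determines it in all odd dimensions.

\begin{thm}\label{main}
Fix $d\ge5$ and let $\epsilon\to0$. If $d$ is odd, then
\[
(1+o(1))\,\epsilon^{-2/(d-1)}\le\log Q_d(\epsilon)\le\bigl(2^{2/(d-1)}+o(1)\bigr)\,\epsilon^{-2/(d-1)}.
\]
If $d$ is even, then
\[
(1+o(1))\,\epsilon^{-2/d}\le\log Q_d(\epsilon)\ll_d
\begin{cases}
\epsilon^{-2/(d-1)},& d\equiv0\pmod4,\\
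\epsilon^{-2/(d-2)},& d\equiv2\pmod4.
\end{cases}
\]
\end{thm}

Theorem \ref{main} rests on an exact statement, valid for all $d\ge5$: the densest obstruction always comes from a single prime. For a prime $p$ and $\lambda\in\Z_p$, let
\[
\alpha_p(\lambda):=\sup\bigl\{|B|:\ B\subseteq\Z_p^d\text{ is open and closed, and }\lambda\notin\Delta(B)\bigr\}.
\]
Here $|B|$ is Haar measure and $|x|^2$ still means $x_1^2+\dots+x_d^2$. Let $\Zh=\prod_p\Z_p$.

\begin{thm}[Local--global principle]\label{localglobal}
Let $d\ge5$ and let $\Lambda\subseteq\N$ be infinite. Let $\Lambda'\subseteq\Zh$ be the set of limits of sequences of distinct elements of $\Lambda$. Then
\begin{equation}\label{lg}
\sup\bigl\{\dens(A):\ A\subseteq\Z^d,\ \Lambda\setminus\Delta(A)\text{ is infinite}\bigr\}=\sup_p\ \sup_{\lambda\in\Lambda'}\alpha_p(\lambda_p).
\end{equation}
In particular, the $\epsilon$-admissible integers are exactly the multiples of
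\begin{equation}\label{formula}
Q_d(\epsilon)=\prod_pp^{e_p(\epsilon)},\qquad
e_p(\epsilon):=\min\bigl\{e\ge0:\ \alpha_p(\lambda)\le\epsilon\text{ for all }\lambda\in p^{2e}\Z_p\bigr\}.
\end{equation}
\end{thm}

The combinatorial input is the following theorem from \cite{Zha}, which answered a question of Tardif. The \emph{independence ratio} $i(G)$ of a finite graph $G$ is the largest proportion of its vertices that an independent set can occupy. In the direct product $G\times H$, two vertices are adjacent when they are adjacent in both coordinates.

\begin{thmA}[Zhang]\label{zhang}
If $G$ and $H$ are finite vertex-transitive graphs without loops, then
\[
i(G\times H)=\max\{i(G),i(H)\}.
\]
\end{thmA}

The same modulus also serves for trees. So for odd $d$, the order of magnitude in Theorem \ref{main} is also the correct one for trees of any fixed size.

\begin{thm}\label{trees}
Let $d\ge5$ and $k\ge1$, let $q$ be a multiple of $Q_d(\epsilon)$, and suppose that $\dens(A)>k\epsilon$. Then there is $n_0$ with the following property. For every tree with $k$ edges and every assignment of integers $n_{uw}\ge n_0$ to its edges $uw$, there is an injective map $\phi$ from its vertices to $A$ such that $|\phi(u)-\phi(w)|^2=q^2n_{uw}$ for every edge.
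\end{thm}

The modulus $Q_d(\epsilon)$ is exponentially large because it has to serve all sets at once. For a single set, much less is needed.

\begin{thm}\label{individual}
For each $d\ge5$ there is $\kappa>0$ such that the following holds. If $A\subseteq\Z^d$ and $\dens(A)=\delta>0$, then for some $q\le2\delta^{-1/\kappa}$ the set $\Delta(A)$ contains all large multiples of $q^2$. For $d\ge7$ one may take $1/\kappa=2/(d-6)$. In no dimension can $1/\kappa$ be smaller than $2/d$.
\end{thm}

Several ingredients are classical, and we record where they come from.
\begin{itemize}
\item The Fourier transform of a sphere in $\F_p^d$ was expressed through Kloosterman and Sali\'e sums by Medrano, Myers, Stark and Terras \cite{MMST}. Iosevich and Rudnev \cite{IR} applied these sums to distance sets.
\item The lower bound in Theorem \ref{main} uses the isotropic subspace construction of Hart, Iosevich, Koh and Rudnev \cite{HIKR}.
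\item The equidistribution of lattice points on spheres is taken from Magyar, Stein and Wainger \cite{MSW} and Magyar \cite{Mag02}. Combining it with the correspondence principle follows Bulinski \cite{Bul}.
\item In Theorem \ref{individual} we pass to a modulus beyond which no further modulus yields a polynomial increment. This is an $L^2$ version of passing to a global function, a device that Green and Sawhney \cite{GS} used for square differences.
\end{itemize}
The new step is to pass all the way to the group $\Zh^d$, where the distance graph is a direct product over the primes. Theorem \ref{zhang} then separates the primes with no loss at all.

We have not determined the order of $\log Q_d(\epsilon)$ when $d$ is even. By \eqref{formula}, what remains is a question about one prime at a time. It contains the problem of how large a subset of $\F_p^d$ can be if it misses a nonzero distance. For even $d$ we know only that the answer lies between $p^{d/2}$ and $O(p^{(d+1)/2})$.

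\section{Notation}
\begin{itemize}
\item The dimension $d\ge5$ is fixed, and all implied constants may depend on it. We set
\[
\rho:=d/2-1\ge3/2.
\]
\item We write $[N]=\{1,\dots,N\}$ and $e(t)=e^{2\pi it}$. The letter $p$ denotes a prime, and $\sum^*_{a\bmod r}$ runs over the reduced residues modulo $r$.
\item The groups $\Z_p^d$ and $\Zh^d$ carry Haar probability measure. The characters of $\Zh^d$ are $x\mapsto e(\xi\cdot x)$ with $\xi\in(\Q/\Z)^d$. Those of $\Z_p^d$ correspond to the $\xi$ whose order is a power of $p$. We write $\xi_p$ and $\lambda_p$ for the components of $\xi$ and of $\lambda\in\Zh$ at $p$.
\item We write $h:=(\tfrac12,\dots,\tfrac12)\in(\Q/\Z)^d$.
\item Every measure $\sigma$ that we convolve with is symmetric under $v\mapsto-v$. We put $\widehat\sigma(\xi)=\int e(\xi\cdot v)\,d\sigma(v)$, which is real, and $\sigma*f(x)=\int f(x+v)\,d\sigma(v)$. Thus, for real $f$,
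\[
\langle f,\sigma*f\rangle=\sum_\xi|\widehat f(\xi)|^2\,\widehat\sigma(\xi).
\]
\end{itemize}

\section{An overview of the proof}

\textbf{Section} \ref{deduction}. We state upper and lower bounds for $\alpha_p$, and show that these bounds and \eqref{lg} imply \eqref{formula} and Theorem \ref{main}.

\textbf{Section} \ref{sums}. We construct the natural measure on a $p$-adic sphere and estimate its Fourier transform. The sharp exponent comes from a one-sided estimate, since only negative Fourier coefficients can help a set to avoid a distance.

\textbf{Section} \ref{localsec}. We prove the bounds for $\alpha_p$.

\textbf{Section} \ref{transfer}. We replace a dense subset of $\Z^d$ by a function on $\Zh^d$. Averages over large lattice spheres become convolutions with products of the $p$-adic measures. The circle method input is recalled in Appendix \ref{appendix}.

\textbf{Section} \ref{lgsec}. We approximate a measurable set that avoids a distance by an independent set in a finite direct product, and apply Theorem \ref{zhang}. This gives Theorems \ref{localglobal} and \ref{trees}.

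\textbf{Section} \ref{energy}. We prove Theorem \ref{individual} by choosing a modulus that maximizes a normalized energy.

\section{From local densities to the optimal modulus}\label{deduction}

The following proposition is proved in Section \ref{localsec}.

\begin{prop}\label{local}
The quantities $\alpha_p(\lambda)$ satisfy the following bounds.
\begin{enumerate}
\item[\textup{(i)}] If $p$ is odd, then $\alpha_p(\lambda)\ge p^{-\lfloor d/2\rfloor}$ for some unit $\lambda\in\Z_p$.
\item[\textup{(ii)}] As $p\to\infty$, uniformly in $\lambda\in\Z_p$,
\[
\alpha_p(\lambda)\le
\begin{cases}
(1+o(1))\,p^{-(d-2)/2},&\text{if }d\equiv2\text{ and }p\equiv3\pmod4,\\
(2+o(1))\,p^{-(d-1)/2},&\text{otherwise}.
\end{cases}
\]
\item[\textup{(iii)}] If $\lambda\in p^2\Z_p$, then $\alpha_p(\lambda)\ll p^{-(d-2)}$.
\item[\textup{(iv)}] If $\lambda\in p^{2e}\Z_p$ and $\alpha_p(\lambda)>\epsilon>0$, then $e\ll\log^2(2/\epsilon)$.
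\end{enumerate}
\end{prop}

\begin{proof}[Proof of \eqref{formula} and Theorem \ref{main} assuming \eqref{lg} and Proposition \ref{local}]
By (iv), each $e_p=e_p(\epsilon)$ is finite, and by (ii) it is zero for large $p$. For $\Lambda=q^2\N$ we have $\Lambda'=q^2\Zh$, whose projection to $\Z_p$ is $p^{2v_p(q)}\Z_p$. The integer $q$ is $\epsilon$-admissible exactly when the left side of \eqref{lg} is at most $\epsilon$. This happens exactly when $v_p(q)\ge e_p$ for every $p$, which proves \eqref{formula}.

By (i), every odd prime $p<\epsilon^{-1/\lfloor d/2\rfloor}$ has $e_p\ge1$. The prime number theorem now gives both lower bounds in Theorem \ref{main}.

For the upper bounds, suppose first that $e_p\ge2$. Then $\alpha_p(\lambda)>\epsilon$ for some $\lambda\in p^{2(e_p-1)}\Z_p\subseteq p^2\Z_p$. Hence $p\ll\epsilon^{-1/(d-2)}$ by (iii), and $e_p\ll\log^2(2/\epsilon)$ by (iv). It follows that
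\[
\sum_{p:\ e_p\ge2}e_p\log p\ll\epsilon^{-1/(d-2)}\log^2(2/\epsilon)=o\bigl(\epsilon^{-2/(d-1)}\bigr).
\]
Now suppose that $e_p=1$. By (ii), we have $p\le(1+o(1))(2/\epsilon)^{2/(d-1)}$ if $d\not\equiv2\pmod4$, and $p\ll\epsilon^{-2/(d-2)}$ if $d\equiv2\pmod 4$. Summing $\log p$ over these ranges finishes the proof.
\end{proof}

\section{The local exponential sum estimates}\label{sums}

For $r\in\N$, $\xi\in(\Q/\Z)^d$ and $\lambda\in\Zh$, put
\[
K(r,\xi,\lambda):=\sideset{}{^*}\sum_{a\bmod r}e\Bigl(-\frac{a\lambda}r\Bigr)\int_{\Zh^d}e\Bigl(\frac{a|x|^2}r+\xi\cdot x\Bigr)\,dx.
\]
By orthogonality,
\begin{equation}\label{partial}
\sum_{r\mid m}K(r,\xi,\lambda)=m\int_{\Zh^d}\1_{|x|^2\equiv\lambda\ (\mathrm{mod}\ m)}\,e(\xi\cdot x)\,dx.
\end{equation}
When $r$ and the order of $\xi$ are powers of $p$, the sum $K(r,\xi,\lambda)$ depends only on $\lambda_p$. For such $\xi$ and for $\lambda\in\Z_p$, define
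\[
S_p(\lambda,\xi):=\sum_{n\ge0}K(p^n,\xi,\lambda).
\]

We recall the standard facts about the one-dimensional integral
\[
I_n:=\int_{\Z_p}e(ax^2/p^n+\theta x)\,dx,\qquad p\nmid a.
\]
Translating $x$ by $p^n$ shows that $I_n=0$ unless $p^n\theta=0$ in $\Q/\Z$. Expanding $|I_n|^2$ shows that it is at most the measure of $\{y:p^n\mid2y\}$. Thus $|I_n|\le p^{-n/2}$ for odd $p$, and $|I_n|\le2^{-(n-1)/2}$ for $p=2$ and $n\geq1$. When $p=2$ we have two further facts. First, $I_1=\1_{\theta=1/2}$. Second, for $n\ge2$, translating $x$ by $2^{n-1}$ shows that $I_n=0$ unless $2^{n-1}\theta=0$.

Let $\xi$ have order $p^i$ with $i\ge1$. For odd $p$, these facts give
\begin{equation}\label{oddp}
|S_p(\lambda,\xi)|\le\sum_{n\ge i}\varphi(p^n)p^{-nd/2}\le p^{-i\rho},\qquad|S_p(\lambda,0)-1|\le p^{-\rho}.
\end{equation}
For $p=2$ and $\xi\ne h$, they give
\begin{equation}\label{two}
|S_2(\lambda,\xi)|\le\sum_{n\ge i+1}2^{-(n-1)\rho}=\frac{2^{-i\rho}}{1-2^{-\rho}},\qquad|S_2(\lambda,0)-1|\le\frac{2^{-\rho}}{1-2^{-\rho}}<1.
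\end{equation}
In particular $S_p(\lambda,0)>0$ for all $p$. By \eqref{partial}, the measures $p^n\1_{|x|^2\equiv\lambda\ (\mathrm{mod}\ p^n)}\,dx$ on $\Z_p^d$ converge weakly as $n\to\infty$. After normalizing the limit, we obtain a symmetric probability measure $\sigma_{p,\lambda}$ with
\[
\widehat\sigma_{p,\lambda}(\xi)=S_p(\lambda,\xi)/S_p(\lambda,0).
\]
For $\lambda\in\Zh$, let $\sigma_\lambda:=\prod_p\sigma_{p,\lambda_p}$, a probability measure on $\Zh^d$.

\begin{lem}\label{decay}
Let $\lambda\in\Z_p$, and let $\xi$ have order $p^i$ with $i\ge1$. Then
\[
|\widehat\sigma_{p,\lambda}(\xi)|\le
\begin{cases}
(1-p^{-\rho})^{-1}p^{-i\rho},&p\text{ odd},\\
(1-2^{1-\rho})^{-1}2^{-i\rho},&p=2\text{ and }\xi\ne h.
\end{cases}
\]
In particular there is $K_0=K_0(d)\geq1$ such that $|\widehat\sigma_{p,\lambda}(\xi)|\le K_0p^{-i\rho}$ in all cases. The support of $\sigma_{p,\lambda}$ is the whole sphere $\{x\in\Z_p^d:|x|^2=\lambda\}$.
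\end{lem}

\begin{proof}
The bounds follow from \eqref{oddp} and \eqref{two}, together with the trivial bound when $\xi=h$.

The support is clearly contained in the sphere. At a nonzero point of the sphere the map $x\mapsto|x|^2$ is a submersion. It therefore pushes Haar measure on any small ball about that point to a positive multiple of Haar measure on a ball about $\lambda$. So each nonzero point of the sphere lies in the support. It remains to consider the origin when $\lambda=0$. Since $\widehat\sigma_{p,0}$ decays, the measure $\sigma_{p,0}$ is not a point mass, so the sphere contains some $x\ne0$. The origin is the limit of the points $p^nx$, all of which lie in the support.
\end{proof}

\begin{lem}[One-sided square root cancellation]\label{onesided}
As $p\to\infty$, we have $\widehat\sigma_{p,\lambda}(\xi)\ge-\tau_p$ for all $\lambda\in\Z_p$ and all $\xi$, where
\[
\tau_p=
\begin{cases}
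(1+o(1))\,p^{-(d-2)/2},&\text{if }d\equiv2\text{ and }p\equiv3\pmod4,\\
(2+o(1))\,p^{-(d-1)/2},&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
We may assume that $p$ is odd and $\xi\neq0$. By \eqref{oddp}, we have $S_p(\lambda,0)=1+o(1)$. The terms of $S_p(\lambda,\xi)$ with $n\ge2$ contribute at most $p^{-(d-2)}=o(p^{-(d-1)/2})$. The term $n=0$ vanishes, and so does the term $n=1$ unless $\xi=b/p$ with $b\in\Z^d$.

Let $\chi$ be the Legendre symbol and $g$ its Gauss sum, so that $g^2=\chi(-1)p$. Completing the square gives
\[
K(p,b/p,\lambda)=p^{-d}g^d\sum_{a\in\F_p^\times}\chi(a)^d\,e\Bigl(-\frac{a\lambda+\overline{4a}\,|b|^2}p\Bigr),
\]
where the bar denotes the inverse modulo $p$. If $d$ is odd, the sum over $a$ is a Sali\'e sum, a Gauss sum, or zero, so its modulus is at most $2\sqrt p$. If $d$ is even, Weil's bound for Kloosterman sums gives the same estimate unless $p$ divides both $\lambda$ and $|b|^2$. See \cite[Chapters 11 and 12]{IK} for both estimates. In the exceptional case,
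\[
K(p,b/p,\lambda)=\chi(-1)^{d/2}p^{-d/2}(p-1),
\]
and this is negative only when $d\equiv2$ and $p\equiv3\pmod4$.
\end{proof}

\section{The local densities}\label{localsec}

\begin{proof}[Proof of Proposition \ref{local}]
We begin with (i). Let $n$ be the largest odd integer with $n\le d$, and regard $\F_p^n$ as a coordinate subspace of $\F_p^d$. A nondegenerate quadratic space of odd dimension $n$ over $\F_p$ has a totally isotropic subspace $U$ of dimension $(n-1)/2$. Its orthogonal complement in $\F_p^n$ has the form $V=U\oplus\F_pw$ with $|w|^2\ne0$. All squared distances in $V$ have the form $|w|^2t^2$ with $t\in\F_p$, so $V$ misses some nonzero squared distance. The preimage of $V$ in $\Z_p^d$ has measure $p^{(n+1)/2-d}=p^{-\lfloor d/2\rfloor}$. This proves (i).

For the remaining parts, let $B\subseteq\Z_p^d$ be open and closed, with measure $\beta>0$ and with $\lambda\notin\Delta(B)$. Put $f=\1_B$. Then $\langle f,\sigma_{p,\lambda}*f\rangle=0$. By Lemma \ref{onesided} and Parseval's identity,
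\[
0=\beta^2+\sum_{\xi\ne0}|\widehat f(\xi)|^2\,\widehat\sigma_{p,\lambda}(\xi)\ge\beta^2-\tau_p\beta.
\]
Hence $\beta\le\tau_p$, which proves (ii). This step is Hoffman's ratio bound.

Now suppose that $\lambda\in p^{2e}\Z_p$, and define
\[
a_j:=\sum_{\xi:\ p^j\xi=0}|\widehat f(\xi)|^2,\qquad\text{so that}\qquad\beta^2=a_0\le a_1\le\dots\le\beta.
\]
For $0\le j\le e$, the image of $\sigma_{p,\lambda/p^{2j}}$ under $x\mapsto p^jx$ is also supported on the sphere $|x|^2=\lambda$. Therefore
\[
\sum_\xi|\widehat f(\xi)|^2\,\widehat\sigma_{p,\lambda/p^{2j}}(p^j\xi)=0.
\]
The terms with $p^j\xi=0$ contribute $a_j$. Applying Lemma \ref{decay} to the others, we obtain
\begin{equation}\label{recursion}
a_j\le\sum_{i\ge1}\min\bigl(1,K_0p^{-i\rho}\bigr)(a_{j+i}-a_{j+i-1})\qquad(0\le j\le e).
\end{equation}

If $e\ge1$, the cases $j=1$ and $j=0$ give
\[
a_1\le K_0p^{-\rho}\beta,\qquad\beta^2\le K_0p^{-\rho}a_1+K_0p^{-2\rho}\beta.
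\]
Thus $\beta\ll p^{-2\rho}=p^{-(d-2)}$, which proves (iii).

For (iv), choose $B$ with $\beta>\epsilon$. Let $b$ be the least positive integer with $K_02^{-b\rho}\le\beta/2$, so that $b\ll\log(2/\beta)$. Splitting \eqref{recursion} at $i=b$ gives
\[
a_j\le(a_{j+b}-a_j)+\beta^2/2\le(a_{j+b}-a_j)+a_j/2.
\]
So $a_{j+b}\ge\frac32a_j$ for $0\le j\le e$. Taking $j=0,b,2b,\dots$, we find that $\beta\ge(3/2)^{e/b}\beta^2$. Hence $e\ll\log^2(2/\beta)\le\log^2(2/\epsilon)$.
\end{proof}

\section{Passing to the profinite group}\label{transfer}

Write $\Omega_n:=\{v\in\Z^d:|v|^2=n\}$. The following lemma is derived in Appendix \ref{appendix}.

\begin{lem}\label{equi}
We have $|\Omega_n|\asymp n^\rho$ as $n\to\infty$. If $n_j\to\infty$ in $\N$ and $n_j\to\lambda$ in $\Zh$, then for every $\xi\in(\R/\Z)^d$,
\[
\lim_{j\to\infty}\frac1{|\Omega_{n_j}|}\sum_{v\in\Omega_{n_j}}e(\xi\cdot v)=
\begin{cases}
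\widehat\sigma_\lambda(\xi),&\xi\in(\Q/\Z)^d,\\
0,&\text{otherwise}.
\end{cases}
\]
\end{lem}

Fix $A\subseteq\Z^d$. Let $X$ be the orbit closure of $\1_A$ in $\{0,1\}^{\Z^d}$ under the shifts $T^v$, and let $E=\{\omega\in X:\omega(0)=1\}$. Averaging over cubes on which the density of $A$ tends to $\dens(A)$ produces an invariant probability measure that gives $E$ mass $\dens(A)$. Passing to an ergodic component, we obtain an ergodic measure $\mu$ with $\mu(E)\ge\dens(A)$. By the definition of $X$,
\begin{equation}\label{corr}
\mu\Bigl(\bigcap_{v\in V}T^{-v}E\Bigr)>0\quad\Longrightarrow\quad A\text{ contains a translate of }V
\end{equation}
for every finite $V\subseteq\Z^d$.

The eigenfunctions of $(X,\mu,T)$ with eigenvalues in $(\Q/\Z)^d$ generate the rational Kronecker factor. Since $\mu$ is ergodic, this factor is the action of $\Z^d$ by translation on a quotient of $\Zh^d$. We may therefore view a function on the factor either as a function on $X$ or as a function on $\Zh^d$. Let $\Pi$ denote conditional expectation onto the factor, and set
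\[
f:=\Pi\1_E,\qquad S:=\{x\in\Zh^d:f(x)>0\}.
\]
Then $0\le f\le1$, and
\begin{equation}\label{Sbig}
|S|\ge\int f\ge\dens(A).
\end{equation}

For $q,n\in\N$ and $F\in L^2(\mu)$, define
\[
M_n^{(q)}F:=\frac1{|\Omega_n|}\sum_{v\in\Omega_n}F\circ T^{qv}.
\]
Let $\sigma_\lambda^{(q)}$ be the image of $\sigma_\lambda$ under $x\mapsto qx$. We omit the superscript when $q=1$.

\begin{lem}\label{mean}
Suppose that $n_j\to\infty$ in $\N$ and $n_j\to\lambda$ in $\Zh$. Then $M^{(q)}_{n_j}F\to\sigma^{(q)}_\lambda*\Pi F$ in $L^2(\mu)$ for every $F\in L^2(\mu)$. If in addition $q^2n_j\notin\Delta(A)$ for all $j$, then $\langle f,\sigma_\lambda^{(q)}*f\rangle=0$.
\end{lem}

\begin{proof}
By the spectral theorem, $M^{(q)}_{n}$ acts as the multiplier $\xi\mapsto|\Omega_n|^{-1}\sum_{v\in\Omega_n}e(q\xi\cdot v)$, which is bounded by $1$. Lemma \ref{equi} shows that along $n_j$ these multipliers converge pointwise, to $\widehat\sigma_\lambda(q\xi)$ for rational $\xi$ and to $0$ otherwise. The limit is the multiplier of $F\mapsto\sigma_\lambda^{(q)}*\Pi F$, so the first claim follows by dominated convergence. If $q^2n_j\notin\Delta(A)$, then $\langle\1_E,M^{(q)}_{n_j}\1_E\rangle=0$ by \eqref{corr}. Letting $j\to\infty$ gives the second claim.
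\end{proof}

\section{The local--global argument}\label{lgsec}

\begin{prop}\label{product}
Let $\lambda\in\Zh$, and let $Y\subseteq\Zh^d$ be measurable with $\langle\1_Y,\sigma_\lambda*\1_Y\rangle=0$. Then
\[
|Y|\le\sup_p\alpha_p(\lambda_p).
\]
\end{prop}

\begin{proof}
For $m\in\N$, let $Y_m\subseteq(\Z/m\Z)^d$ be the set of residue classes in which $Y$ has relative measure greater than $1/2$. By the martingale convergence theorem, the density of $Y_m$ tends to $|Y|$ along $m=1!,2!,3!,\dots$. It therefore suffices to bound the density of each $Y_m$.

Let $C_m\subseteq(\Z/m\Z)^d$ be the set of classes of positive $\sigma_\lambda$-measure. We claim that
\begin{equation}\label{indep}
(Y_m-Y_m)\cap C_m=\emptyset.
\end{equation}
Suppose instead that $x,y\in Y_m$ and $y-x\in C_m$. Choose $u$ uniformly from the class $x$. Independently, choose $v$ according to $\sigma_\lambda$ conditioned on the class $y-x$. Then $u+v$ is uniform on the class $y$. Each of the events $u\in Y$ and $u+v\in Y$ has probability greater than $1/2$, so they occur together with positive probability. This contradicts $\langle\1_Y,\sigma_\lambda*\1_Y\rangle=0$, and \eqref{indep} follows.

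Write $m=\prod_pp^{k_p}$. Since $\sigma_\lambda$ is a product measure, the Chinese remainder theorem identifies $C_m$ with $\prod_{p\mid m}C_{p^{k_p}}$. By Lemma \ref{decay}, the set $C_{p^{k_p}}$ is the reduction of the entire sphere $\{x\in\Z_p^d:|x|^2=\lambda_p\}$. Let $P$ be the set of primes $p\mid m$ with $0\notin C_{p^{k_p}}$. For $p\in P$, let $G_p$ be the Cayley graph on $(\Z/p^{k_p}\Z)^d$ with connection set $C_{p^{k_p}}$. This graph is vertex-transitive and has no loops. The preimage in $\Z_p^d$ of an independent set of $G_p$ is open and closed, and it does not determine the squared distance $\lambda_p$. Hence
\[
i(G_p)\le\alpha_p(\lambda_p).
\]

If $P$ is empty, then $0\in C_m$, and \eqref{indep} forces $Y_m=\emptyset$. Otherwise, fix the components at all primes $p\mid m$ outside $P$. At those primes the difference $0$ belongs to $C_{p^{k_p}}$. So \eqref{indep} shows that the corresponding fiber of $Y_m$ is independent in the direct product $\prod_{p\in P}G_p$. A direct product of vertex-transitive graphs is vertex-transitive, so Theorem \ref{zhang} can be applied repeatedly. It shows that every fiber has density at most $\max_{p\in P}i(G_p)$. The same bound then holds for $Y_m$.
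\end{proof}

\begin{proof}[Proof of Theorem \ref{localglobal}]
In view of Section \ref{deduction}, it remains to prove \eqref{lg}.

Let $\lambda\in\Lambda'$, and let $B\subseteq\Z_p^d$ be open and closed with $\lambda_p\notin\Delta(B)$. The set $\Delta(B)$ is compact, so it misses a neighborhood of $\lambda_p$. That neighborhood contains infinitely many elements of $\Lambda$. Thus $A=B\cap\Z^d$ is a periodic set of density $|B|$ for which $\Lambda\setminus\Delta(A)$ is infinite. This shows that the left side of \eqref{lg} is at least the right side.

Conversely, suppose that $\Lambda\setminus\Delta(A)$ is infinite. Since $\Zh$ is compact, this set contains a sequence $n_j\to\infty$ that converges in $\Zh$ to some $\lambda\in\Lambda'$. Lemma \ref{mean} gives $\langle f,\sigma_\lambda*f\rangle=0$. As $f\geq0$, we also have $\langle\1_S,\sigma_\lambda*\1_S\rangle=0$. By \eqref{Sbig} and Proposition \ref{product},
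\[
\dens(A)\le|S|\le\sup_p\alpha_p(\lambda_p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Suppose that the conclusion fails. There are only finitely many trees with $k$ edges. So there is one tree, and a sequence of assignments $(n_{uw,j})$ for it, such that $n_{uw,j}\to\infty$ for every edge and no assignment is realized in $A$. After passing to a subsequence, we may assume that $q^2n_{uw,j}\to\lambda_{uw}\in q^2\Zh$ for every edge. By \eqref{formula} and Proposition \ref{product},
\begin{equation}\label{small}
\langle\1_Y,\sigma_{\lambda_{uw}}*\1_Y\rangle=0\quad\Longrightarrow\quad|Y|\le\epsilon.
\end{equation}

Choose a root $o$. Working up from the leaves, define
\[
F_{u,j}:=\1_E\prod_{w}M_{q^2n_{uw,j}}F_{w,j},
\]
where $w$ runs over the children of $u$. These functions take values in $[0,1]$, and each $M_n$ is a contraction on $L^2(\mu)$. By Lemma \ref{mean} and induction, $F_{u,j}$ converges in $L^2(\mu)$ to a function $F_u$. Its projection $f_u:=\Pi F_u$ satisfies
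\[
f_u=f\prod_w\sigma_{\lambda_{uw}}*f_w.
\]

Put $S_u:=\{f_u>0\}\subseteq S$. For a child $w$ of $u$, put $Z_w:=\{x\in S:\sigma_{\lambda_{uw}}*f_w(x)=0\}$. Then $S\setminus S_u=\bigcup_wZ_w$. The set $Y=Z_w\cap S_w$ satisfies the hypothesis of \eqref{small}, so $|Z_w|\le\epsilon+|S\setminus S_w|$. By induction, $|S\setminus S_u|$ is at most $\epsilon$ times the number of edges below $u$. Since $|S|>k\epsilon$, we conclude that
\[
\lim_{j\to\infty}\int F_{o,j}\,d\mu=\int f_o>0.
\]

Now define a random map $\phi$ on the vertices as follows. Set $\phi(o)=0$, and choose the increments $\phi(w)-\phi(u)$ independently and uniformly from $\Omega_{q^2n_{uw,j}}$. Then $\int F_{o,j}\,d\mu$ is the expected value of $\mu(\bigcap_uT^{-\phi(u)}E)$. Two given vertices have the same image with probability at most $\max_{uw}|\Omega_{q^2n_{uw,j}}|^{-1}$, which tends to zero. So for large $j$ there is an injective $\phi$ for which the intersection has positive measure. By \eqref{corr}, a translate of $\phi$ takes values in $A$, which is a contradiction.
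\end{proof}

\section{The energy increment}\label{energy}

In this section we prove Theorem \ref{individual}. The frequency $h$ needs separate treatment, because $e(h\cdot x)=(-1)^{|x|^2}$ is constant on spheres. Let $H:=\{0,h\}$, and let $s(\eta)$ denote the order of $\eta$ in the quotient $(\Q/\Z)^d/H$. Put
\[
C_d:=(1-2^{1-\rho})^{-1}\prod_{p>2}(1-p^{-\rho})^{-1}=\frac{1-2^{-\rho}}{1-2^{1-\rho}}\,\zeta(\rho).
\]

\begin{lem}\label{global}
Let $\lambda\in2\Zh$. Then $\widehat\sigma_\lambda(\eta)=1$ for $\eta\in H$, and $|\widehat\sigma_\lambda(\eta)|\le C_d\,s(\eta)^{-\rho}$ for every $\eta\in(\Q/\Z)^d$.
\end{lem}

\begin{proof}
The first claim holds because $|x|^2$ is even on the support of $\sigma_\lambda$. For the second, write $\widehat\sigma_\lambda(\eta)=\prod_p\widehat\sigma_{p,\lambda_p}(\eta_p)$. If $\eta_2\ne h$, then Lemma \ref{decay} bounds this product by $C_dt^{-\rho}$, where $t\ge s(\eta)$ is the order of $\eta$. If $\eta_2=h$, then $s(\eta)$ is the order of $\eta-h$. In this case we apply Lemma \ref{decay} at the odd primes and the trivial bound at $2$.
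\end{proof}

\begin{proof}[Proof of Theorem \ref{individual}]
Choose $\kappa\in(0,\rho-1)$ such that
\begin{equation}\label{kappa}
C_d\bigl(\zeta(\rho-\kappa)-\zeta(\rho)\bigr)<1.
\end{equation}
By continuity, any sufficiently small $\kappa>0$ will do. For $d\ge7$ we may take $\kappa=\rho-2=(d-6)/2$. Indeed, for $d=7$ we have $C_7<1.71$ and $\zeta(2)-\zeta(5/2)<0.31$. For $d\ge8$ we have $C_d\le C_8<1.41$ and $\zeta(2)-\zeta(\rho)<0.65$.

Let $f$ be as in Section \ref{transfer}, and write $\delta':=\int f\ge\delta$. For $r\in\N$, define
\[
\mathcal E(r):=\sum_{\xi:\ r\xi\in H}|\widehat f(\xi)|^2,\qquad\text{so that}\qquad\delta'^2\le\mathcal E(r)\le\delta'.
\]
Choose $r$ to maximize $\mathcal E(r)r^{-\kappa}$. Comparing $r$ with $1$ and with $rs$ gives
\begin{equation}\label{maximal}
r\le\delta^{-1/\kappa}\qquad\text{and}\qquad\mathcal E(rs)\le s^\kappa\mathcal E(r)\quad\text{for all }s\in\N.
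\end{equation}
If $s(r\xi)=s\ge2$, then $rs\xi\in H$ and $r\xi\notin H$. Hence
\[
\sum_{\xi:\ s(r\xi)=s}|\widehat f(\xi)|^2\le\mathcal E(rs)-\mathcal E(r)\le(s^\kappa-1)\mathcal E(r).
\]
For every $\lambda\in2\Zh$, Lemma \ref{global} and \eqref{kappa} now give
\[
\langle f,\sigma_\lambda^{(r)}*f\rangle=\sum_\xi|\widehat f(\xi)|^2\,\widehat\sigma_\lambda(r\xi)
\ge\mathcal E(r)\Bigl(1-C_d\sum_{s\ge2}(s^\kappa-1)s^{-\rho}\Bigr)>0.
\]
If $r^2n\notin\Delta(A)$ for infinitely many even $n$, then a subsequence of these $n$ converges to some $\lambda\in2\Zh$, and Lemma \ref{mean} contradicts the last inequality. So $\Delta(A)$ contains all large multiples of $2r^2$. By \eqref{maximal}, the modulus $q=2r$ has the required properties.

Finally, let $p$ be an odd prime. The proof of Proposition \ref{local}(i) provides a periodic set of density $\delta=p^{-\lfloor d/2\rfloor}$ whose squared distances miss a nonzero residue class modulo $p$. Any $q$ that works for this set is divisible by $p$, so $q\ge\delta^{-2/d}$. Letting $p\to\infty$ shows that $1/\kappa$ cannot be smaller than $2/d$.
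\end{proof}

\appendix
\section{The circle method input}\label{appendix}

We use the approximation formula of \cite[Proposition 3.1]{MSW}, in the following weak form; see also \cite{Mag02}. Let $\omega$ be normalized surface measure on the unit sphere of $\R^d$.

\begin{thmA}[Magyar--Stein--Wainger]\label{msw}
Let $d\ge5$. There are a constant $c_d>0$ and a smooth function $\Psi$, supported in $(-\frac12,\frac12)^d$ and with $\Psi(0)=1$, such that
\[
n^{-\rho}\sum_{v\in\Omega_n}e(\xi\cdot v)=c_d\sum_{r\ge1}\sum_{\ell\in\Z^d}K(r,\ell/r,n)\,\Psi(r\xi-\ell)\,\widehat\omega\bigl(\sqrt n\,(\xi-\ell/r)\bigr)+o(1)
\]
as $n\to\infty$, uniformly in $\xi\in\R^d$.
\end{thmA}

\begin{proof}[Proof of Lemma \ref{equi}]
Fix $\xi$. For each $r$, at most one $\ell$ contributes to the sum in Theorem \ref{msw}. The Gauss sum bound gives $|K(r,\ell/r,n)|\ll r^{-\rho}$, and this is summable over $r$. If $r\xi\notin\Z^d$, the $r$th term tends to zero as $n\to\infty$, because $\widehat\omega$ vanishes at infinity. If $r\xi\in\Z^d$, the $r$th term equals $K(r,\xi,n)$. So the left side of Theorem \ref{msw} is $o(1)$ when $\xi\notin\Q^d$.

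Now let $\xi\in\Q^d$. Since $K(r,\xi,n)=0$ whenever $r\xi\notin\Z^d$, the left side of Theorem \ref{msw} equals $c_d\Sing(n,\xi)+o(1)$, where
\[
\Sing(\lambda,\xi):=\sum_{r\ge1}K(r,\xi,\lambda)=\prod_pS_p(\lambda_p,\xi_p).
\]
The product formula follows from \eqref{partial} and the Chinese remainder theorem. The series converges uniformly and its terms are locally constant in $\lambda$, so $\Sing(\cdot,\xi)$ is continuous on $\Zh$. By \eqref{oddp} and \eqref{two}, we have $\Sing(\lambda,0)\asymp1$. Taking $\xi=0$ gives $|\Omega_n|\asymp n^\rho$. For rational $\xi$, the limit in the lemma is then $\Sing(\lambda,\xi)/\Sing(\lambda,0)=\widehat\sigma_\lambda(\xi)$.
\end{proof}

\end{document}
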